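# A short proof of the two-dimensional Lavaurs theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Bianchi's parabolic implosion theorem for maps of $\mathbb C^2$ tangent to the identity. We read the $j$-th point of an orbit in an explicit affine chart depending on $j$. One Taylor expansion shows that in these charts each iterate is a small translation, up to a summable error. The proof also gives convergence without subsequences, on the whole parabolic basin, to an explicit limit.

## 1. Introduction

### Setting

Let $F_\varepsilon:\mathbb C^2\to\mathbb C^2$ be a holomorphic family which, near $(x,y,\varepsilon)=0$, has the form

$$
\begin{aligned}
F_\varepsilon(x,y)&=\big(x+(x^2+\varepsilon^2)\,a_\varepsilon(x,y),\; y\,b_\varepsilon(x,y)\big),\\
a_\varepsilon&=1+(q+1)x+O(|x|^2+|y|+|\varepsilon|^2),\\
b_\varepsilon&=1+\rho x+O(|x|^2+|y|+|\varepsilon|^2),
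\end{aligned}\tag{1}
$$

where $q,\rho\in\mathbb C$ and $\operatorname{Re}\rho>1$. An *$\alpha$-sequence* is a sequence $(\varepsilon_\nu,n_\nu)$ in $\mathbb C\times\mathbb N$ with $n_\nu\to\infty$ and $n_\nu-\pi/\varepsilon_\nu\to\alpha\in\mathbb C$.

Call a sequence $(x_k,y_k)$ *tangential* if it tends to $0$, $x_k\neq0$ for large $k$, and $y_k/x_k\to0$. The attracting basin $\mathcal B$ is the set of points whose forward $F_0$-orbit is tangential. The repelling basin $\mathcal R$ is the set of points that have a tangential backward orbit. The scalar Fatou coordinates are defined along these orbits by

$$
\varphi^\iota=\lim_{k\to\infty}\Big(-\frac1{x_k}-q\log(-x_k)-k\Big),\qquad
\varphi^o=\lim_{k\to\infty}\Big(-\frac1{x_{-k}}-q\log x_{-k}+k\Big).
$$

### Previous results

The one-variable theorem is due to Lavaurs [L]; see also [D]. Bedford, Smillie and Ueda [BSU] treated semi-attracting maps. Adapting their strategy, Bianchi proved the following for the family (1), with $\rho>1$ real and no term linear in $y$ in $b_\varepsilon$.

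**Theorem** (Bianchi [Bi, Theorem 1.4]). *Given an $\alpha$-sequence, every compact subset of $\mathcal B\cap\{y=0\}$ has a neighbourhood on which a subsequence of $F_{\varepsilon_\nu}^{n_\nu}$ converges locally uniformly to an open holomorphic map $T_\alpha$ with values in $\mathcal R$. Moreover $\varphi^o\circ T_\alpha=\varphi^\iota+\alpha$ where both sides are defined.*

Two conventions are implicit here. Openness of $T_\alpha$ presupposes that $F_0$ is open along the relevant orbits, as endomorphisms of $\mathbb P^2$ always are. Also, $\varphi^o$ must be computed along the backward orbit by which the point arrived. Section 5 shows that the statement fails without either convention.

Bianchi's proof occupies Sections 2–6 of [Bi]. It uses Lavaurs' theorem and Hakim's invariant domains [H]. It builds approximate Fatou coordinates for $F_\varepsilon$, estimates orbits in three regions, compares them with orbits of the inverse family, and extracts a limit. Convergence without subsequences is suggested there on the basis of computer experiments.

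Astorg, López-Hernanz and Raissy [ALR, Theorem 3] recently proved convergence on all of $\mathcal B$ and identified the limit. They allow more general perturbations, but require $\operatorname{Re}\rho>3$, so, as they point out, their theorem does not imply Bianchi's. Their proof also goes through petals, approximate Fatou coordinates and orbit estimates.

### The result

Put $\tau_\alpha(u,v)=(u+\alpha,v)$. For real $t\ne0$, define the affine automorphism

$$
A_t(u,v)=\Big(-\frac1t+\frac{u-q\log|t|}{t^2},\ |t|^{-\rho}v\Big).
$$

For $k\ge1$, put $\Phi_k=A_k^{-1}\circ F_0^k$ and $\Psi_k=F_0^k\circ A_{-k}$.

**Theorem A.** *Let $F_\varepsilon$ be as in (1), with $\operatorname{Re}\rho>1$.*

**(a)** *The set $\mathcal B$ is open. The limits $\Phi=\lim\Phi_k$ on $\mathcal B$ and $\Psi=\lim\Psi_k$ on $\mathbb C^2$ exist locally uniformly. They satisfy $\Phi\circ F_0=\tau_1\circ\Phi$ and $F_0\circ\Psi=\Psi\circ\tau_1$.*

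**(b)** *For every $\alpha$-sequence,*
$$F_{\varepsilon_\nu}^{n_\nu}\longrightarrow T_\alpha:=\Psi\circ\tau_\alpha\circ\Phi\qquad\text{locally uniformly on }\mathcal B.$$

**(c)** *For $p\in\mathcal B$, the points $T_{\alpha-k}(p)$, $k\ge0$, form a tangential backward orbit, so $T_\alpha(p)\in\mathcal R$. Along this orbit, $\varphi^o(T_\alpha(p))=\varphi^\iota(p)+\alpha$.*

**(d)** *If $F_0$ is open, so is $T_\alpha$. More precisely, $T_\alpha$ is open near $p$ whenever $F_0$ is open near each of the points $F_0^k(p)$ and $T_{\alpha-k-1}(p)$, $k\geq 0$.*

Theorem A contains Bianchi's theorem. To my knowledge, part (b) is new for $1<\operatorname{Re}\rho\le3$.

The main novelty is the proof, given in full in Sections 2–4. It uses Taylor's formula and Cauchy's estimate, and no result from dynamics, not even Lavaurs' theorem. It needs no petals, perturbed Fatou coordinates or inverse family, and a single estimate covers the whole passage near the origin. Section 6 shows that the same proof handles the families of [ALR], with $\operatorname{Re}\rho>2$ in place of $\operatorname{Re}\rho>3$.

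**Credit.** The cotangent model orbit, the logarithmic correction and the splitting of a long orbit into three pieces are standard [L, D, BSU, ABDPR]. The maps $\Phi$ and $\Psi$ are versions of Hakim's Fatou coordinates [H], and Lemma 4 is the classical bootstrap for parabolic orbits. The weight $\sin^2$ in Lemma 2 also appears in the non-autonomous phase formula of Astorg and Bianchi [AB]. The simplification comes from replacing nonlinear coordinates on regions by affine coordinates along the model orbit.

**Notation.** We write $B_R$ for the open Euclidean ball of radius $R$ about $0\in\mathbb C^2$, and often omit the sign $\circ$. Fix $\kappa$ with
$$1<\kappa<\min(2,\operatorname{Re}\rho).$$

## 2. Moving affine charts

For real $\delta>0$, consider the real functions

$$c(t)=-\delta\cot\delta t,\qquad s(t)=\frac{\delta}{|\sin\delta t|}.$$

For $\delta=0$, use their limits $c(t)=-1/t$ and $s(t)=1/|t|$. In both cases, away from the poles,

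$$s^2=c^2+\delta^2,\qquad c'=s^2,\qquad s'=cs.\tag{2}$$

Define

$$A^\delta_t(u,v)=\big(c+s^2(u+q\log s),\ s^\rho v\big),\qquad c=c(t),\ s=s(t).$$

Then $A_t^0=A_t$, and $A^\delta_t\to A_t$ as $\delta\to0$ for fixed $t\neq0$. If $\delta=\pi/n$, the chart $A_t^\delta$ is $n$-periodic in $t$. This periodicity will match the incoming side with the outgoing side.

**Lemma 1 (one step).** *For every $M$ there are $C,s_0>0$ with the following property. If $z\in B_M$, $|\varepsilon^2-\delta^2|\le M\delta^3$ and $s(t)\le s_0$, then*

$$\Big\|(A^\delta_{t+1})^{-1}F_\varepsilon A^\delta_t(z)-z-\Big(\frac{\varepsilon^2-\delta^2}{s(t)^2},\,0\Big)\Big\|\le C\,s(t)^\kappa.$$

*Proof.* Implicit constants depend only on $M$, $\kappa$ and the family. By (2), $|c|\le s$ and $\delta\le s$. Hence $d:=\varepsilon^2-\delta^2=O(s^3)$ and $\varepsilon=O(s)$. The function $1/s$ is $1$-Lipschitz. So for small $s_0$ there is no pole in $[t,t+1]$, and on this interval $s=s(t)\big(1+O(s(t))\big)$.

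Fix $z=(u,v)$. Write $A_t^\delta(z)=(x(t),y(t))$ and $\ell=u+q\log s$, so that $x=c+s^2\ell$ and $\ell'=qc$. Since $\kappa<2$, we have $s^2(1+|\ell|)^2=O(s^\kappa)$. Differentiating with (2) gives

$$
\begin{aligned}
x'&=s^2(1+qc+2c\ell), & x''&=2cs^2+O(s^{2+\kappa}), & (2cs^2)'&=O(s^4),\\
y'&=\rho cy, & y''&=O(s^{\operatorname{Re}\rho+2}).
\end{aligned}
$$

By Taylor's formula, with the right-hand sides evaluated at $t$,

$$
\begin{aligned}
x(t+1)&=x+s^2\big(1+(q+1)c+2c\ell\big)+O(s^{2+\kappa}),\\
y(t+1)&=y\,(1+\rho c)+O(s^{\operatorname{Re}\rho+2}).
\end{aligned}\tag{3}
$$

Now compute $F_\varepsilon(x,y)$. We have $x=c+O(s^\kappa)$. Since $\kappa<\operatorname{Re}\rho$, we also have $|x|^2+|y|+|\varepsilon|^2=O(s^\kappa)$. Therefore

$$
\begin{gathered}
a_\varepsilon=1+(q+1)c+O(s^\kappa),\qquad b_\varepsilon=1+\rho c+O(s^\kappa),\\
x^2+\varepsilon^2=s^2(1+2c\ell+s^2\ell^2)+d.
\end{gathered}
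$$

Multiplying out and comparing with (3), we get

$$F_\varepsilon A_t^\delta(z)=A^\delta_{t+1}(z)+\big(d+O(s^{2+\kappa}),\ O(s^{\operatorname{Re}\rho+\kappa})\big).\tag{4}$$

The map $A_{t+1}^\delta$ is affine, with linear part $\operatorname{diag}\big(s(t+1)^2,s(t+1)^\rho\big)$. Apply its inverse to (4), and use $d/s(t+1)^2=d/s^2+O(s^2)$. ∎

From now on, fix an $\alpha$-sequence and abbreviate $\varepsilon=\varepsilon_\nu$, $n=n_\nu$ and $\delta=\pi/n_\nu$. For nonzero integers $i\le k$, and for $1\le N\le n/2$, put

$$G_{k,i}=A_k^{-1}F_0^{k-i}A_i,\qquad \Gamma_{\nu,N}=(A^\delta_{-N})^{-1}F_\varepsilon^{\,n-2N}A^\delta_N.$$

**Lemma 2 (many steps).** *For all $R>0$ and $0<\eta<1$ there is $N_0=N_0(R,\eta)$ such that, on $B_R$:*

1. *$\|G_{k,i}-\mathrm{id}\|\le\eta$ whenever $N_0\le i\le k$ or $i\le k\le-N_0$;*
2. *for each fixed $N\ge N_0$, $\|\Gamma_{\nu,N}-\tau_\alpha\|\le\eta$ for all large $\nu$.*

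*Proof.* Take $C$ and $s_0$ from Lemma 1 with $M=R+2|\alpha|+2$. Choose $N_0\ge2/s_0$ such that
$$2C\sum_{j\ge N_0}(2/j)^\kappa\le\eta/2.$$

We prove part 2 first. Since $\varepsilon/\delta=n/(n-\alpha+o(1))$, we have

$$\theta_\nu:=n\,(\varepsilon^2/\delta^2-1)\longrightarrow2\alpha.$$

So for large $\nu$ we have $|\theta_\nu|\le2|\alpha|+1$ and $|\varepsilon^2-\delta^2|=|\theta_\nu|\delta^3/\pi\le M\delta^3$.

Because $A^\delta_{-N}=A^\delta_{n-N}$, the map $\Gamma_{\nu,N}$ is the composition of the steps $(A_{j+1}^\delta)^{-1}F_\varepsilon A_j^\delta$ for $N\le j<n-N$. For these $j$,
$$s(j)\le \frac{2}{\min(j,n-j)}\le s_0.$$
By Lemma 1, on $B_M$ the $j$-th step differs by at most $Cs(j)^\kappa$ from the translation $\tau_{d_j}$, where

$$d_j=\frac{\theta_\nu}{n}\sin^2\frac{\pi j}{n}.$$

These errors total at most $\eta/2$, and $\sum|d_j|\le2|\alpha|+1$. By induction on $j$, a point starting in $B_R$ therefore stays in $B_M$, and its total displacement is within $\eta/2$ of $(\sum d_j,0)$. Finally,

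$$\sum_{j=N}^{n-N-1}d_j\longrightarrow2\alpha\int_0^1\sin^2\pi t\,dt=\alpha.$$

Part 1 is the same induction, using Lemma 1 with $\varepsilon=\delta=0$. In that case $s(j)=1/|j|$ and $d_j=0$. ∎

## 3. The unperturbed map

We first record two properties of the charts $A_t$. Both hold as $t\to\pm\infty$, uniformly for bounded $(u,v)$. By (3),

$$A_t^{-1}A_{t+1}\longrightarrow\tau_1.\tag{5}$$

Next, the point $(x,y)=A_t(u,v)$ has $x=-t^{-1}(1-\ell/t)$, where $\ell=u-q\log|t|$. Hence

$$x\sim-\frac1t,\qquad \frac yx\to0,\qquad -\frac1x-q\log(\mp x)=t+u+o(1).\tag{6}$$

**Lemma 3.** *For $N\ge N_0(R+2,\frac12)$, the limits*
$$H_N^+=\lim_{k\to\infty}G_{k,N},\qquad H_N^-=\lim_{k\to\infty}G_{-N,-k}$$
*exist uniformly on $B_R$ and are local biholomorphisms. They tend to the identity uniformly on $B_R$ as $N\to\infty$.*

*Proof.* By Lemma 2 and Cauchy's estimate, the differentials of $G_{k,N}$ and $G_{-N,-k}$ are within $\frac12$ of the identity on $B_{R+1}$. For $k\ge i\ge N$ we have $G_{k,N}=G_{k,i}G_{i,N}$ and $G_{-N,-k}=G_{-N,-i}G_{-i,-k}$. Thus, in supremum norms,

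$$
\begin{aligned}
\|G_{k,N}-G_{i,N}\|_{B_R}&\le\|G_{k,i}-\mathrm{id}\|_{B_{R+1}},\\
\|G_{-N,-k}-G_{-N,-i}\|_{B_R}&\le\tfrac32\|G_{-i,-k}-\mathrm{id}\|_{B_R}.
\end{aligned}
$$

By Lemma 2 the right-hand sides tend to $0$ as $i\to\infty$, so both limits exist. Their differentials are within $\frac12$ of the identity, hence invertible. The last assertion is again Lemma 2. ∎

**Lemma 4.** *A point $p$ lies in $\mathcal B$ if and only if the sequence $\Phi_k(p)$ is bounded.*

*Proof.* Write $(x_k,y_k)=F_0^k(p)=A_k\Phi_k(p)$. If $\Phi_k(p)$ is bounded, the orbit is tangential by (6).

Conversely, let $p\in\mathcal B$ and put $e_k=|x_k|^2+|y_k|$. By (1), for large $k$,

$$-\frac1{x_{k+1}}=-\frac1{x_k}+1+qx_k+O(e_k),\qquad y_{k+1}=y_k\big(1+\rho x_k+O(e_k)\big).\tag{7}$$

The first relation gives $kx_k\to-1$, so $e_k=o(1/k)$ by tangency. The second then gives $|y_{k+1}|\le(1-\kappa/k)|y_k|$ for large $k$. Hence $e_k=O(k^{-\kappa})$.

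Summing the first relation now gives $-1/x_k=k+O(\log k)$, so $x_k=-1/k+O(k^{-\kappa})$. We may therefore replace $qx_k$ and $\rho x_k$ in (7) by $-q/k$ and $-\rho/k$, with summable errors. This yields

$$-1/x_k=k-q\log k+O(1),\qquad y_k=O(k^{-\operatorname{Re}\rho}).$$

So $\Phi_k(p)=(k^2x_k+k+q\log k,\ k^\rho y_k)$ is bounded. ∎

## 4. Proof of Theorem A

**(a)** Let $p\in\mathcal B$. By Lemma 4, choose $R$ with $\Phi_k(p)\in B_R$ for all $k$, and take $N$ as in Lemma 3. On the neighbourhood $\Phi_N^{-1}(B_R)$ of $p$, the maps $\Phi_k=G_{k,N}\Phi_N$ converge uniformly. By Lemma 4, this neighbourhood lies in $\mathcal B$. Likewise, for any $R$, the maps $\Psi_k=\Psi_NG_{-N,-k}$ converge uniformly on $B_R$. On these respective sets,

$$\Phi=H_N^+A_N^{-1}F_0^N,\qquad \Psi=F_0^NA_{-N}H_N^-.\tag{8}$$

By (5), $\Phi F_0=\lim A_k^{-1}A_{k+1}\Phi_{k+1}=\tau_1\Phi$. Similarly, for each $m\in\mathbb Z$,

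$$F_0^{k+m}A_{-k}=\Psi_{k+m}A_{-k-m}^{-1}A_{-k}\longrightarrow\Psi\tau_m\qquad(k\to\infty).$$

Taking $m=1$ gives $F_0\Psi=\Psi\tau_1$. Taking $m=-N$ gives, for later use,

$$\Psi\tau_{-N}=A_{-N}H_N^-\quad\text{on }B_R.\tag{9}$$

**(b)** It suffices to show that $F_\varepsilon^n(p_\nu)\to T_\alpha(p)$ whenever $p_\nu\to p\in\mathcal B$. Put $w=\tau_\alpha\Phi(p)$ and $R=\|\Phi(p)\|+1$, and let $0<\eta<1$. Fix $N\ge N_0(R,\eta)$ so large that $\|\Phi_N(p)-\Phi(p)\|<\eta$, and that $\|\Psi_N-\Psi\|<\eta$ on the closed ball of radius $2$ about $w$. Factor

$$F_\varepsilon^n=Q_\nu\circ\Gamma_{\nu,N}\circ P_\nu,\qquad P_\nu=(A_N^\delta)^{-1}F_\varepsilon^N,\quad Q_\nu=F_\varepsilon^NA^\delta_{-N}.$$

Since $N$ is fixed, $P_\nu\to\Phi_N$ and $Q_\nu\to\Psi_N$ locally uniformly. So for large $\nu$ we have $\|P_\nu(p_\nu)-\Phi(p)\|<\eta$. By Lemma 2, the point $w_\nu=\Gamma_{\nu,N}P_\nu(p_\nu)$ then satisfies $\|w_\nu-w\|<2\eta$. Hence also $\|Q_\nu(w_\nu)-\Psi(w_\nu)\|<\eta$ for large $\nu$. Therefore

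$$\limsup_{\nu\to\infty}\|F_\varepsilon^n(p_\nu)-\Psi(w)\|\le\eta+\sup_{\|w'-w\|\le2\eta}\|\Psi(w')-\Psi(w)\|.$$

The right-hand side tends to $0$ with $\eta$.

**(c)** Since $F_0^k(p)=A_k\Phi_k(p)$, formula (6) shows that $\varphi^\iota(p)$ exists and is the first coordinate of $\Phi(p)$. Let $w=\tau_\alpha\Phi(p)$. By (a), the points $T_{\alpha-k}(p)=\Psi\tau_{-k}(w)$ form a backward orbit. By (9) and Lemma 3,

$$T_{\alpha-k}(p)=A_{-k}\big(w+o(1)\big).$$

By (6), this orbit is tangential, and the limit defining $\varphi^o$ along it is the first coordinate of $w$. That coordinate is $\varphi^\iota(p)+\alpha$.

**(d)** Take $R$, and then $N$, large. By (8), near $p$ we have

$$T_\alpha=F_0^N\circ h\circ F_0^N,\qquad h=A_{-N}H_N^-\tau_\alpha H_N^+A_N^{-1}.$$

By Lemma 3, $h$ is a local biholomorphism, and by (9) it sends $F_0^N(p)$ to $T_{\alpha-N}(p)$. So near $p$ the map $T_\alpha$ is a composition of open maps. ∎

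## 5. The two conventions in Bianchi's statement

The family
$$F_\varepsilon(x,y)=\big(x+x^2+\varepsilon^2,\ y(1+2x)\big)$$
has the form considered in [Bi]. It shows that the qualifications in (c) and (d) cannot be removed.

**Openness.** The point $p=(-\frac12,0)$ lies in $\mathcal B\cap\{y=0\}$. Near $p$, any limit of iterates has the form $(L(x),y\,g(x))$ with $g(-\frac12)=0$. Such a map is not open. Indeed, either $L$ is constant, or the image of a small neighbourhood of $p$ meets the line $x=L(-\frac12)$ in only one point.

**The branch of $\varphi^o$.** In [Bi], $\varphi^o$ is computed on a repelling sector using the inverse of $F_0|_U$, where $U$ is a neighbourhood of $0$ on which $F_0$ is injective. If the backward orbit in (c) stays in $U$, it is the orbit under this inverse, and (c) is exactly Bianchi's identity. This is the case treated in his proof, which cancels forward iterates against local inverse ones. By (9), it holds on any compact subset of $\mathcal B$ once $\alpha$ is replaced by $\alpha-m$ for a large integer $m$.

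For orbits that leave $U$ and return, the identity can fail with the local branch. In the example, $\Psi(u,0)=(\psi(u),0)$ with $\psi$ entire. Since $\psi(-k)\sim1/k$, the function $\psi$ is transcendental. Fix $p\in\mathcal B\cap\{y=0\}$. By Picard's theorem there are $\alpha\neq\alpha'$ such that $T_\alpha(p)=T_{\alpha'}(p)$ lies in the repelling sector. No single-valued $\varphi^o$ satisfies the identity for both.

## 6. Perturbations without invariant lines

This section is not needed for Bianchi's theorem. Put $\omega=|x|+|y|+|\varepsilon|$.

**Theorem B.** *Let $a_\varepsilon,b_\varepsilon$ be as in (1), with $\operatorname{Re}\rho>2$. Let $\lambda,\mu\in\mathbb C$ and $\beta>\operatorname{Re}\rho+1$. Suppose that the holomorphic family $F_\varepsilon$ has the form*

$$F_\varepsilon(x,y)=\big(x+(x^2+\varepsilon^2)(a_\varepsilon+\mu\varepsilon)+O(|y|\omega),\ \ y(b_\varepsilon+\lambda\varepsilon)+O(\omega^\beta)\big).$$

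*Then Theorem A(a) holds. For every $\alpha$-sequence, $F_{\varepsilon_\nu}^{n_\nu}\to\Psi\circ\Lambda\circ\Phi$ locally uniformly on $\mathcal B$, where*
$$\Lambda(u,v)=(u+\alpha+\pi\mu,\ e^{\pi\lambda}v).$$

*Proof.* Choose $1<\kappa<\min(2,\operatorname{Re}\rho-1,\beta-\operatorname{Re}\rho)$ and keep the same charts. Three changes are needed.

*In Lemma 1*, we have $\omega=O(s)$, so the two new $O$-terms are absorbed by the errors in (4). The terms in $\mu$ and $\lambda$ add $(\mu\varepsilon s^2+O(s^{2+\kappa}),\ \lambda\varepsilon s^\rho v)$ to (4). One step is therefore

$$(u,v)\longmapsto\big(u+d/s^2+\mu\varepsilon,\ (1+\lambda\varepsilon)v\big)+O(s^\kappa).$$

*In Lemma 2*, we have $n\varepsilon\to\pi$. So for large $\nu$ we have $n|\varepsilon|\le4$, and $|1+\lambda\varepsilon|^j\le E:=e^{4|\lambda|}$ for $0\le j\le n$. Take $M=ER+2|\alpha|+4|\mu|+2$, and choose $N_0$ so that the errors total at most $\eta/(2E)$. Each error is amplified by a factor at most $E$, so the same induction applies. Since $(n-2N)\mu\varepsilon\to\pi\mu$ and $(1+\lambda\varepsilon)^{n-2N}\to e^{\pi\lambda}$, it gives Lemma 2 with $\Lambda$ in place of $\tau_\alpha$.

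*In Lemma 4*, the first relation in (7) gains an error $O(|y_k/x_k|)$, and the second gains an additive error $O(|x_k|^\beta)$. We still get $kx_k\to-1$. Then, for large $k$,

$$|y_{k+1}|\le\Big(1-\frac{\kappa+1}k\Big)|y_k|+O(k^{-\beta}).$$

Since $\beta>\kappa+2$, the sequence $k^{\kappa+1}|y_k|$ is bounded. So the errors in the first relation are again $O(k^{-\kappa})$, and the estimates for $x_k$ are unchanged. Finally, $v_k=k^\rho y_k$ satisfies $v_{k+1}=v_k(1+O(k^{-\kappa}))+O(k^{-\kappa})$, so it is bounded.

Lemma 3 and the proof of (a) are unchanged. In the proof of (b), replace $\tau_\alpha$ by $\Lambda$, and the radii $2$ and $2\eta$ by $E+1$ and $(E+1)\eta$. ∎

The families of [ALR, Theorem 3] have this form, with $\operatorname{Re}\rho>3$ and $\beta=\lfloor\operatorname{Re}\rho\rfloor+2$. The constant $\pi\mu$ can be absorbed in the normalization of the Fatou coordinates.

That theorem is stated for maps defined only near $0$, with the last few iterates omitted. Our proof gives this form too. Given a compact set $K\subset\mathcal B$, fix $m$ large. In the proof of (b), replace $Q_\nu$ by $F_\varepsilon^{N-m}A^\delta_{-N}$, replace $\Psi_N$ by $A_{-m}G_{-m,-N}$, and replace $\Psi$ by $A_{-m}H_m^-$. The outgoing orbits then stay near $0$, and we obtain $F_{\varepsilon_\nu}^{n_\nu-m}\to A_{-m}H_m^-\Lambda\Phi$ uniformly on $K$.
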